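\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\PP}{\widehat{\mathbb{C}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gO}{\mathscr{O}}
\newcommand{\gM}{\mathscr{M}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\RRL}{RRL}
\DeclareMathOperator{\supp}{supp}
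\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Cauchy transforms, right limits and monogenic continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sauzin and Tiozzo proved that a Poincar\'e simple pole series has exactly one continuation by renascent right limits (rrl-continuation), namely its sum outside the disc. We extend this to the class of all holomorphic functions $g$ for which the $L^1$ means of $g'$ are $O(1/(1-r))$. Such a function is rrl-continuable if and only if it is the Cauchy transform of a Dirichlet measure, and the outer Cauchy transform is then its only rrl-continuation. For uniqueness it is enough that the bound hold on a single arc.

The bound cannot be relaxed by any factor tending to infinity, even among monogenic functions. We show that the rrl-continuations of a monogenic function can differ from its monogenic continuation by an arbitrary compact family of functions. This answers a question of Sauzin and Tiozzo in the negative.
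\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A function holomorphic in the unit disc $\D$ may have the unit circle $\S$ as a natural boundary and still have an obvious partner in the exterior disc $\E$. The classical example is a \emph{Poincar\'e simple pole series} (PSP-series)
\begin{equation}\label{eqPSP}
\sum_{n}\frac{\rho_n}{z-\la_n},\qquad \la_n\in\S,\quad \sum_n|\rho_n|<\infty .
\end{equation}
The theories of generalised analytic continuation surveyed in \cite{RS} are rules for recovering the outer function from the inner one. Of any such rule one wants to know when it gives a single answer, and whether this answer agrees with the other rules.

The rule studied here comes from the right limits of Breuer and Simon \cite{BrSi}, which have a precursor in \cite{Ag}. It was introduced by Baladi, Marmi and Sauzin \cite{BMS} and developed by Sauzin and Tiozzo \cite{ST}. Let $g(z)=\sum_{n\ge0}a_nz^n$ have bounded coefficients. If some shifts $(a_{n+k_j})_n$, with $k_j\to\infty$, converge termwise to a two-sided sequence $(b_n)$ which extends $(a_n)$, then $-\sum_{n<0}b_nz^n$ is called an \emph{rrl-continuation} of $g$. There may be none, one or several.

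We know of two general uniqueness results. First, an rrl-continuable function whose $L^1$ means are bounded on some arc has a single rrl-continuation, which is an ordinary analytic continuation; this follows from \cite{BrSi}, see \cite[Proposition~2.7]{ST}. Second, the main theorem of \cite{ST} says that the inner sum of \eqref{eqPSP} has the outer sum as its only rrl-continuation. We shall see that both rest on the growth condition
\begin{equation}\label{eqgrowth}
\int_J|g'(r\la)|\dd m(\la)=O\Big(\frac1{1-r}\Big)\qquad(r\to1),
\end{equation}
where $m$ is the normalised Lebesgue measure of $\S$.

The Cauchy transform $\cC\nu(z)=\int\frac{\la}{\la-z}\dd\nu(\la)$ of any complex measure $\nu$ on $\S$ satisfies \eqref{eqgrowth} with $J=\S$. One calls $\nu$ a \emph{Dirichlet measure} if $\la^{k_j}\to1$ $|\nu|$-almost everywhere for some integers $k_j\to+\infty$ (see \cite{HMP}). Atomic measures, whose Cauchy transforms are the PSP-series, are Dirichlet, and so are many continuous measures.

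\begin{thm}\label{thmA}
Let $g\in\gO(\D)$ satisfy \eqref{eqgrowth} with $J=\S$. Then $g$ is rrl-continuable if and only if $g=\cC\nu_{|\D}$ for a Dirichlet measure $\nu$. In that case $\cC\nu_{|\E}$ is the only rrl-continuation of $g$.
\end{thm}

\begin{thm}\label{thmB}
Let $g\in\gO(\D)$ be rrl-continuable and satisfy \eqref{eqgrowth} on one nonempty open arc $J$. Then $g$ has a unique rrl-continuation, and the two functions have the same non-tangential limits almost everywhere on $J$.
\end{thm}

We also treat arbitrary measures with values in a Banach space (Theorem~\ref{thmvec}), which covers the vector-valued theorem of \cite{ST}. We show that uniqueness survives uniform limits of the coefficients (Proposition~\ref{propunif}), and we determine exactly which functions can be added without destroying it (Theorem~\ref{thmsum}).

The second part of the paper concerns the limits of these results. Sauzin and Tiozzo showed that PSP-series with small enough residues are monogenic in Borel's sense on a suitable sequence of compact sets $K_j$. They asked whether, for every monogenic function $G$, the outer part $G_{|\E}$ is the only rrl-continuation of the inner part $G_{|\D}$ \cite[Section~4.3]{ST}. Existence can fail for trivial reasons, since a nonzero constant is not rrl-continuable. We prove that uniqueness and compatibility fail too, and in every possible way. Below, a \emph{compact family} is a set of functions $-\sum_{n<0}h_nz^n$ with uniformly bounded coefficients which is closed under coefficientwise limits.

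\begin{thm}\label{thmC}
Let $(K_j)$ be a non-decreasing sequence of compact subsets of the Riemann sphere such that each compact subset of $\D\cup\E$ lies in some $K_j$ and no $K_j$ contains an arc of $\S$. Let $\cF$ be a compact family and let $\omega\colon[0,1)\to[1,\infty)$ tend to infinity as $r\to1$. Then there is a function $G$, monogenic on $(K_j)$, such that the set of rrl-continuations of $G_{|\D}$ is exactly $G_{|\E}+\cF$ and
\begin{equation}\label{eqomega}
\int_\S|G'(r\la)|\dd m(\la)=O\Big(\frac{\omega(r)}{1-r}\Big).
\end{equation}
\end{thm}

Thus the rate in \eqref{eqgrowth} is optimal in Theorems~\ref{thmA} and~\ref{thmB}. It will also follow that the arc in Theorem~\ref{thmB} cannot be replaced by any closed nowhere dense set, and that rrl-continuation can disagree with pseudocontinuation even when the coefficients are almost periodic (Corollary~\ref{corpseudo}). Finally, the summability in \eqref{eqPSP} cannot be replaced by any weaker monotone bound on the residues (Proposition~\ref{propsize}). We do not characterise all uniquely rrl-continuable functions: Hecke's series $\sum\{n\theta\}z^n$ is one of them \cite[Proposition~3.6]{ST}, although it satisfies \eqref{eqgrowth} on no arc.

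\section{Right limits and recurrence}

\subsection{Preliminaries}

Write $\PP=\C\cup\{\infty\}$ and $\E=\PP\setminus\overline\D$. Functions and sequences are complex-valued unless a Banach space is mentioned. For a bounded sequence $b=(b_n)_{n\in\Z}$ we put
\[
g_b^+(z)=\sum_{n\ge0}b_nz^n\quad(z\in\D),\qquad
g_b^-(z)=-\sum_{n<0}b_nz^n\quad(z\in\E),\qquad
(\tau^kb)_n=b_{n+k}.
\]

\begin{Def}[\cite{BrSi,BMS,ST}]
Let $g=\sum_{n\ge0}a_nz^n$ have bounded coefficients, and let $(k_j)$ be a strictly increasing sequence of positive integers. We say that $b$ is the \emph{right limit} of $g$ along $(k_j)$ if $a_{n+k_j}\to b_n$ for all $n\in\Z$. It is \emph{renascent} if $g_b^+=g$, and then $g_b^-$ is an \emph{rrl-continuation} of $g$. The set of rrl-continuations is denoted by $\RRL(g)$; it is empty by convention if the coefficients are unbounded. The function $g$ is \emph{rrl-continuable}, \emph{uniquely rrl-continuable} or \emph{polygenous} according as $\RRL(g)$ has at least one, exactly one or more than one element.
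\end{Def}

The set of right limits of $g$ is closed under termwise limits, so $\RRL(g)$ is always a compact family, possibly empty. Call a bounded sequence $b$ \emph{recurrent} if $\tau^{k_j}b\to b$ termwise for some strictly increasing sequence of positive integers $(k_j)$, a \emph{return sequence}. Since $n+k_j\ge0$ for large $j$,
\begin{equation}\label{eqrec}
\RRL(g)=\{\,g_b^-\mid b\text{ is recurrent and }g_b^+=g\,\}.
\end{equation}

We use the Fourier coefficients $\hat\nu(n)=\int\la^{-n}\dd\nu$ and identify a function $\phi$ on $\S$ with the measure $\phi\,m$. A bounded sequence $b$ defines the distribution $T_b=\sum b_n\la^n$, that is, $\langle T_b,\phi\rangle=\sum b_n\hat\phi(-n)$. We have $T_{\hat\nu}=\nu$ and $T_{\tau^kb}=\la^{-k}T_b$, and bounded termwise convergence of sequences implies convergence of distributions. The Cauchy transform $\cC T(z)=\langle T,\la/(\la-z)\rangle$ of a distribution is holomorphic in $\PP\setminus\supp T$, and $\cC T_b$ equals $g_b^+$ on $\D$ and $g_b^-$ on $\E$. For a measure $\nu$ of total variation $\|\nu\|$, Fubini's theorem gives
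\begin{equation}\label{eqCgrowth}
(1-r)\int_\S|(\cC\nu)'(r\la)|\dd m(\la)\le(1-r)\|\nu\|\int_\S\frac{\dd m(\la)}{|1-r\la|^2}\le\|\nu\|.
\end{equation}

Three classical theorems will be needed (see \cite{Ko,RS}).
\begin{itemize}
\item \emph{Fatou's jump theorem.} The Cauchy transform of a measure has finite non-tangential limits from $\D$ and from $\E$ almost everywhere. Their difference is the density of the absolutely continuous part of the measure.
\item \emph{Privalov's theorem.} A function holomorphic in $\D$, or in $\E$, with non-tangential limit $0$ on a set of positive measure is zero.
\item \emph{The F.\ and M.\ Riesz theorem.} A measure with $\hat\nu(n)=0$ for all $n\ge0$ is absolutely continuous.
\end{itemize}

\subsection{Functions with prescribed rrl-continuations}\label{secsparse}

Let $\cF$ be a nonempty compact family with coefficients bounded by $M$, and let $A>M$. Choose functions $h^{(k)}=-\sum_{n<0}h^{(k)}_nz^n$ in $\cF$, for $k\ge1$, such that every element of $\cF$ is a subsequential limit of $(h^{(k)})$.

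Start from the sequence $x^{(1)}=A\one_{\{0\}}$ and $L_1=0$. Given $x^{(k)}$, supported in $[0,L_k]$, let $y^{(k)}_n=h^{(k)}_n$ for $-k\le n<0$ and $y^{(k)}_n=x^{(k)}_n$ for all other $n$. Choose any integer $N_k>2L_k+k$ and put
\begin{equation}\label{eqstep}
x^{(k+1)}=x^{(k)}+\tau^{-N_k}y^{(k)},\qquad L_{k+1}=L_k+N_k .
\end{equation}
The two summands have disjoint supports. Hence the $x^{(k)}$ are bounded by $A$ and converge termwise to a sequence $x$, which vanishes for $n<0$.

\begin{lem}\label{lemsparse}
Whatever the choice of the $N_k$, we have $\RRL(g_x^+)=\cF$.
\end{lem}

\begin{proof}
By construction,
\begin{equation}\label{eqcopy}
x_{N_k+n}=x_n\quad(0\le n\le L_k),\qquad x_{N_k+n}=h^{(k)}_n\quad(-k\le n<0).
\end{equation}
Taking right limits along subsequences of $(N_k)$ gives $\cF\subset\RRL(g_x^+)$.

Let $P$ be the set of finite sums of distinct $N_k$, including $0$. Then $x_n=A$ on $P$ and $|x_n|\le M$ elsewhere. Suppose that $b$ is a renascent right limit along $(t_j)$. For fixed $i$ and large $j$, both $t_j$ and $t_j+N_i$ lie in $P$. Since $N_k>2(N_1+\dots+N_{k-1})$, an integer has at most one expansion $\sum e_kN_k$ with digits $e_k\in\{0,1,2\}$. So $N_i$ does not occur in the expansion of $t_j$. Therefore the smallest index $l_j$ occurring in $t_j$ tends to infinity.

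Using the first part of \eqref{eqcopy}, remove the summands of $t_j$ one at a time, starting with the largest. This gives $x_{t_j+n}=x_{N_{l_j}+n}=h^{(l_j)}_n$ for $-l_j\le n<0$. Hence $g_b^-=\lim h^{(l_j)}\in\cF$.
\end{proof}

\subsection{Sums of rrl-continuable functions}

The uniquely rrl-continuable functions do not form a vector space. For instance, the sum of Hecke's series for $\theta$ and $-\theta$ is $z/(1-z)$, which is not rrl-continuable. Furstenberg's theory of product recurrence \cite[Theorems~2.17 and~9.11]{Fu} tells us which functions can safely be added. We adapt his arguments.

An \emph{IP-set} is a set containing all nonempty finite sums of distinct terms of some strictly increasing sequence of positive integers. A bounded sequence $b$ is \emph{IP$^*$-recurrent} if each of the sets
\[
R(b,N,\eps)=\{\,k\ge1\mid |b_{n+k}-b_n|<\eps\text{ for }|n|\le N\,\}\qquad(N\ge0,\ \eps>0)
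\]
meets every IP-set.

An \emph{almost periodic} sequence, that is, a uniform limit of linear combinations of sequences $(\la^n)$ with $\la\in\S$, is IP$^*$-recurrent. Indeed, its shifts form a totally bounded set. So among the partial sums $s_i$ of the generators of an IP-set there are two, $s_i<s_{i'}$, with $\|\tau^{s_{i'}-s_i}b-b\|_\infty<\eps$.

\begin{thm}\label{thmsum}
For $g\in\gO(\D)$ the following are equivalent:
\begin{enumerate}[(a)]
\item $g=g_b^+$ for an IP$^*$-recurrent sequence $b$;
\item $g+f$ is uniquely rrl-continuable whenever $f$ is.
\end{enumerate}
In that case $\RRL(g+f)=g_b^-+\RRL(f)$ for every $f\in\gO(\D)$.
\end{thm}

\begin{proof}
Assume (a) and let $c$ be recurrent. Then $R(c,N,\eps)$ is an IP-set. To see this, choose the generators successively from a return sequence, each so large that the finitely many strict inequalities already obtained persist. Discarding the first generators, we see that $R(b,N,\eps)\cap R(c,N,\eps)$ is infinite. So $b+c$ is recurrent, and \eqref{eqrec} gives $\RRL(g+f)\supset g_b^-+\RRL(f)$. The same inclusion for $-b$ and $g+f$ gives equality, and (b) follows.

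Assume (b). Taking $f=0$, we see that $g$ has a unique renascent right limit $b$. Given an IP-set, apply Lemma~\ref{lemsparse} with $\cF=\{0\}$, $A>2\|b\|_\infty$, and the $N_k$ chosen among its generators. Then $x=A\one_P$, and $g+g_x^+$ has a renascent right limit along some $(k_j)$. Because $A>2\|b\|_\infty$, for each $n\ge0$ we must have $x_{n+k_j}=x_n$ for large $j$. Hence $k_j\in P$ for large $j$, and $b_{n+k_j}\to b_n$ for $n\ge0$. A subsequence of $(\tau^{k_j}b)$ thus converges to a renascent right limit of $g$, which can only be $b$. So every $R(b,N,\eps)$ meets the given IP-set.
\end{proof}

Taking $f=0$, we get $\RRL(g_b^+)=\{g_b^-\}$ for every almost periodic $b$. In particular $\sum\varphi(n\theta)z^n$ is uniquely rrl-continuable for every continuous periodic $\varphi$. In \cite[Proposition~4.6]{ST} the Fourier series of $\varphi$ was required to converge absolutely.

\section{Cauchy transforms and generalised continuation}

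\subsection{Cauchy growth and rrl-continuability}

From now on $J$ is a nonempty open arc or the whole circle.

\begin{Def}
A function $g\in\gO(\D)$ has \emph{Cauchy growth on $J$} if, for every compact $I\subset J$,
\[
\sup_{0<r<1}\,(1-r)\int_I|g'(r\la)|\dd m(\la)<\infty .
\]
\end{Def}

By \eqref{eqCgrowth}, Cauchy transforms of measures have Cauchy growth on $\S$. If $\sup_r\int_J|g(r\la)|\dd m<\infty$, then $g$ has Cauchy growth on $J$, by Cauchy's formula on the circles $|z-r\la|=(1-r)/2$. So the next theorem, which contains Theorem~\ref{thmB}, applies in both of the previously known cases.

\begin{thm}\label{thmlocal}
Let $b$ be a renascent right limit of $g$ along $(k_j)$. Then $g$ has Cauchy growth on $J$ if and only if the restriction of $T_b$ to $J$ is a locally finite measure $\nu$. In that case:
\begin{enumerate}[(i)]
\item $\nu$ is singular, and $\int_I|\la^{k_j}-1|^2\dd|\nu|\to0$ for every compact $I\subset J$;
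\item $g$ and $g_b^-$ have finite and equal non-tangential limits almost everywhere on $J$;
\item $g_b^-$ is the only rrl-continuation of $g$.
\end{enumerate}
\end{thm}

Now let $B$ be a complex Banach space. As in \cite{ST}, right limits of $B$-valued functions are taken in norm. Let $\mu$ be a countably additive $B$-valued Borel measure on $\S$, not necessarily of bounded variation. A Borel set is \emph{$\mu$-null} if $\mu$ vanishes on all its Borel subsets. We call $\mu$ Dirichlet if $\la^{k_j}\to1$ outside a $\mu$-null set for some $k_j\to+\infty$.

We use two facts from \cite[IX.2.2 and II.4.1]{DU}. By Rybakov's theorem, there is $\ell_0\in B^*$ such that the $\mu$-null sets are the null sets of $|\ell_0\circ\mu|$. By Bartle's theorem, $\int f_j\dd\mu\to0$ in norm if the scalar Borel functions $f_j$ are uniformly bounded and tend to $0$ outside a $\mu$-null set.

Let $Z$ be a set with $m(Z)=0$ which carries the singular part of $|\ell_0\circ\mu|$. Let $\mu_s$ and $\mu_a$ be the restrictions of $\mu$ to $Z$ and to $\S\setminus Z$. For every $\ell\in B^*$, the measures $\ell\circ\mu_s$ and $\ell\circ\mu_a$ are the singular and absolutely continuous parts of $\ell\circ\mu$.

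\begin{thm}\label{thmvec}
The function $\cC\mu_{|\D}$ is rrl-continuable if and only if $\mu_s$ is Dirichlet and $\cC\mu_a$ vanishes on $\D$. Its only rrl-continuation is then $(\cC\mu_s)_{|\E}$.
\end{thm}

\begin{cor}
If $\la_n\in\S$ and $\sum\rho_n$ converges unconditionally in $B$, then the outer sum of $\sum\rho_n/(z-\la_n)$ is the unique rrl-continuation of the inner sum.
\end{cor}

\begin{proof}
The series is $\cC\mu$ for the singular measure $\mu=-\sum\la_n^{-1}\rho_n\delta_{\la_n}$. This measure is Dirichlet by the pigeonhole principle, as in \cite[Section~5.1]{ST}.
\end{proof}

Theorem~4.4 of \cite{ST} is the case $\sum\|\rho_n\|<\infty$, a strictly stronger hypothesis when $\dim B=\infty$. Returning to scalar functions, we have a stable form of uniqueness.

\begin{prop}\label{propunif}
Let $b,b'$ be renascent right limits of $g$. Suppose that $f$ has Cauchy growth on $J$ and that all Taylor coefficients of $g-f$ have modulus at most $\eps$. Then, for every $\chi\in C_c^\infty(J)$,
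\[
\|\hat\chi*(b-b')\|_\infty\le2\eps\,\|\hat\chi\|_{\ell^1}.
\]
If such an $f$ exists for every $\eps>0$, with the same $J$, then $g$ is not polygenous.
\end{prop}

For $J=\S$ and $\chi=1$ this reads $\|b-b'\|_\infty\le2\eps$. The constant $2$ is sharp: the coefficients of $\sum\{(n+1)\theta\}z^n$ are within $1/2$ of those of $\frac1{2(1-z)}$, and its two rrl-continuations differ by $z^{-1}$ \cite[Proposition~3.6]{ST}.

Theorems~\ref{thmA}, \ref{thmlocal}, \ref{thmvec} and Proposition~\ref{propunif} are proved in Section~\ref{secproofpos}.

\begin{rem}
Section~2.3 of \cite{ST} leaves open whether the Breuer--Simon theorem on strong natural boundaries extends to $B$-valued functions. It does. Suppose $\sup_r\int_J\|g(r\la)\|\dd m<\infty$, and let $b$ be a right limit of $g$. For $\ell\in B^*$, Theorem~1.4 of \cite{BrSi} says that $\ell\circ g_b^+$ and $\ell\circ g_b^-$ continue each other analytically across $J$. Since $T_b=\lim_{r\to1}\big(g_b^+(r\la)-g_b^-(\la/r)\big)$, the distribution $\ell\circ T_b$ vanishes on $J$. Hence so does the $B$-valued distribution $T_b$, and $\cC T_b$ is holomorphic across $J$.
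\end{rem}

\subsection{Examples beyond Poincar\'e's series}

\begin{exa}
Let $\nu_0$ be the law of $\exp\big(2\pi\mathrm i\sum_{n\ge2}\epsilon_n/n!\big)$, where the $\epsilon_n$ are independent and uniform on $\{0,1\}$. Let $\nu$ be a convex combination, with positive weights, of the rotations of $\nu_0$ by all roots of unity. Then $\nu$ has full support and no atoms, and $\la^{j!}\to1$ $\nu$-almost everywhere. So $\cC\nu_{|\D}$ is uniquely rrl-continuable without being a PSP-series.

In contrast, the Riesz product $\prod_{n\ge1}(1+\cos4^nt)$ is a singular probability measure whose Fourier coefficients of nonzero index are at most $1/2$. It is not Dirichlet, so its Cauchy transform has no rrl-continuation.
\end{exa}

For scalar series of simple poles, summability is the exact condition on the size of the residues.

\begin{prop}\label{propsize}
Let $w_1\ge w_2\ge\dots>0$ satisfy $\sum w_j=\infty$. There are distinct roots of unity $\la_j$ and numbers $\rho_j$ with $|\rho_j|\le w_j$ such that $\sum\rho_j/(z-\la_j)$ converges locally uniformly in $\D\cup\E$ and its inner sum is polygenous.
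\end{prop}

\begin{proof}
For $i\ge0$, let $\la_j$, $2^i\le j<2^{i+1}$, be the roots of $\la^{2^i}=-1$. Since $\sum_i2^iw_{2^{i+1}}=\infty$, we can choose integers $0=l_1<l_2<\cdots$ and numbers $c_i$ with $c_{l_k}=0$ and
\[
0\le c_i\le\min\big(2^iw_{2^{i+1}},\,1/k\big)\quad(l_k<i<l_{k+1}),\qquad\sum_{l_k<i<l_{k+1}}c_i=1 .
\]
Put $s_k=2^{l_k}-1$, and let $f_i(z)=c_iz^{s_k}/(1+z^{2^i})$ for $l_k\le i<l_{k+1}$. Then $f_i=\sum_{2^i\le j<2^{i+1}}\rho_j/(z-\la_j)$ with $|\rho_j|=2^{-i}c_i\le w_j$. For $l_k<i<l_{k+1}$ we have $|f_i(z)|\le c_i|z|^{s_k}/(1-|z|)$ in $\D$ and $|f_i(z)|\le c_i|z|^{-s_k}/(1-|z|^{-1})$ in $\E$. So $\sum f_i$ converges locally uniformly in $\D\cup\E$. Since $c_i\to0$, the ungrouped series of poles does too.

The inner and outer sums are $g_b^\pm$, where $b=\sum_ib^{(i)}$, the sequence $b^{(i)}$ equals $(-1)^tc_i$ at $n=s_k+t2^i$ for $t\in\Z$, and it vanishes elsewhere. Thus $b_n=0$ unless the $2$-adic valuation of $n+1$ is some $l_k$. For those $n$, we have $|b_n|\le1$ and $b_n$ depends only on $n$ modulo $2^{l_{k+1}}$. Consequently, for each $n\ne-1$, we have $b_{n+2^v}=b_n$ for all large $v$. On the other hand $b_{-1+2^v}$ equals $1$ for $v=l_k$ and $0$ for $v=l_k+1$. So both $g_b^-$ and $g_b^--z^{-1}$ are rrl-continuations of $g_b^+$.
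\end{proof}

\subsection{Comparison with monogenic regularity}

We recall the definitions of \cite{MS1,MS2}. A continuous function $G$ on a compact set $K'\subset\PP$ is \emph{$C^1$-holomorphic} if there is a continuous $G^{(1)}$ on $K'$ such that, for each $z\in K'$,
\[
G(z_2)-G(z_1)-(z_2-z_1)G^{(1)}(z)=o(|z_2-z_1|)\qquad(z_1,z_2\to z\text{ in }K'),
\]
with the usual change of chart at $\infty$. By Taylor's formula, this holds for the restriction of any smooth function $F$ on $\PP$ with $\bar\partial F=0$ on $K'$.

Let $(K_j)_{j\ge1}$ be a non-decreasing sequence of compact sets such that each compact subset of $\D\cup\E$ lies in some $K_j$. The space $\gM((K_j))$ of \emph{monogenic functions} consists of the functions on $\bigcup K_j$ which are $C^1$-holomorphic on every $K_j$. They are holomorphic in $\D\cup\E$. Here is the full form of Theorem~\ref{thmC}.

\begin{thm}\label{thmmono}
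Suppose that no $K_j$ contains an arc of $\S$, and let $\omega\colon[0,1)\to[1,\infty)$ tend to infinity as $r\to1$. For every compact family $\cF$, possibly empty, there is $G\in\gM((K_j))$ which vanishes at $\infty$, has bounded Taylor coefficients at $0$ and at $\infty$, satisfies \eqref{eqomega}, and is such that
\[
\RRL(G_{|\D})=G_{|\E}+\cF .
\]
If $\cF=\{h\}$ and the coefficients of $h$ tend to $0$, one can take $G_{|\D}=g_p^+$ and $G_{|\E}=g_p^--h$ with $p$ almost periodic.
\end{thm}

The proof is in Section~\ref{secproofmono}. The conclusion is the strongest possible, because $\RRL(G_{|\D})-G_{|\E}$ is a compact family for every $G$ which vanishes at $\infty$ and has bounded coefficients there.

If instead some $K_j$ is a neighbourhood of a point of $\S$, then $G_{|\E}$ is an analytic continuation of $G_{|\D}$, and $\RRL(G_{|\D})\subset\{G_{|\E}\}$ by \cite[Proposition~2.7]{ST}. The question of \cite{ST} was asked for the sets
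\[
K_j=\{\,z\in\C\mid|z-\la|\ge\|\rho(\la)\|^{1/4}/j\text{ for all }\la\in\S\,\}\cup\{\infty\}
\]
attached to a family of residues $\rho$. For these we now have a complete answer. If the poles are not dense in $\S$, we are in the case just described. If they are dense, Theorem~\ref{thmmono} applies. It also applies to the small divisor domains of \cite{MS2}, which avoid the roots of unity.

\begin{cor}\label{corpseudo}
Let $E\subset\S$ be closed and nowhere dense.
\begin{enumerate}[(i)]
\item There is a polygenous function $g$ such that $g'$ is bounded on the union of the radii ending in $E$, and $g$ has the same finite non-tangential limits as some function of $\gO(\E)$ almost everywhere on $\S$.
\item There is an almost periodic sequence $p$ such that $g_p^+$ and $g_p^-$ have finite non-tangential limits at almost every $\la\in\S$, and these satisfy $g_p^-(\la)-g_p^+(\la)=\la^{-1}$.
\end{enumerate}
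\end{cor}

\begin{proof}
Take nonempty closed nowhere dense sets $E\subset E_1\subset E_2\subset\cdots$ with $m(E_j)\to1$, and put
\[
K_j=\big\{\,z\in\C\bigm|\dist(z,E_j)\le j\,\big||z|-1\big|\,\big\}\cup\{\infty\}.
\]
Then $K_j\cap\S=E_j$, and every inner or outer Stolz region at a point of $\bigcup E_j$ lies in some $K_j$. So a monogenic function has equal non-tangential limits from both sides at all these points. Its derivative is bounded on the radii ending in $E$, since they lie in $K_1$. Apply Theorem~\ref{thmmono} with $\cF=\{0,z^{-1}\}$ for (i), and with $\cF=\{z^{-1}\}$ for (ii).
\end{proof}

For almost periodic $p$, the function $g_p^-$ is the continuation of Bochner and Bohnenblust, which agrees with analytic continuation whenever the latter exists (see \cite{RS}). Part (ii) shows that it need not agree with pseudocontinuation, that is, with matching of boundary values. Part (i) shows that the Breuer--Simon theorem does not extend from arcs to sets of positive measure, unlike its spectral model, Remling's theorem \cite{Re}.

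For the sets $K_j$ of the last proof, the threshold is exact. If $G_{|\D}$ has Cauchy growth on some arc, then $\RRL(G_{|\D})\subset\{G_{|\E}\}$ by Theorem~\ref{thmlocal}(ii) and Privalov's theorem. With any extra factor $\omega\to\infty$, every compact family occurs.

\section{Proof of Theorems~\ref{thmA}, \ref{thmlocal} and~\ref{thmvec}}\label{secproofpos}

\subsection{Cauchy growth forces right limits to be measures}

The idea is to read the coefficients of index close to $k$ on the circle of radius $1-1/k$.

\begin{lem}\label{lemmeasure}
Let $g=\sum a_nz^n$ have bounded coefficients and Cauchy growth on $J$. Then, for every right limit $b$ of $g$, the restriction of $T_b$ to $J$ is a locally finite measure.
\end{lem}

\begin{proof}
Let $b$ be the right limit along $(k_j)$, put $r_j=1-1/k_j$, and let $\phi\in C^\infty(\S)$. Integrating term by term,
\[
(1-r_j)\int_\S\phi(\la)\la^{1-k_j}g'(r_j\la)\dd m
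=\sum_{n>-k_j}(1-r_j)(n+k_j)r_j^{\,n+k_j-1}\,a_{n+k_j}\,\hat\phi(-n).
\]
The weight $(1-r_j)(n+k_j)r_j^{\,n+k_j-1}$ lies in $[0,1]$, because $qr^{q-1}\le1+r+\dots+r^{q-1}$. For fixed $n$ it tends to $1/\mathrm e$. By dominated convergence the right-hand side tends to $\langle T_b,\phi\rangle/\mathrm e$. So if $\phi$ is supported in a compact set $I\subset J$,
\[
|\langle T_b,\phi\rangle|\le\mathrm e\,\|\phi\|_\infty\,\sup_{0<r<1}\,(1-r)\int_I|g'(r\la)|\dd m .
\]
The Riesz representation theorem concludes the proof.
\end{proof}

\subsection{Singularity and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thmlocal}]
Lemma~\ref{lemmeasure} gives one implication. Conversely, suppose that $T_b=\nu$ on $J$. Given a compact $I\subset J$, choose $\chi\in C_c^\infty(J)$ equal to $1$ near $I$. Then
\begin{equation}\label{eqsplit}
\cC T_b=\cC(\chi\nu)+\cC\big((1-\chi)T_b\big),
\end{equation}
and the last term is holomorphic in a neighbourhood of $\D\cup I$. By \eqref{eqCgrowth}, $g$ has Cauchy growth on $J$.

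(i) Since $\tau^{k_j}b\to b$, we have $\la^{-k_j}T_b\to T_b$. Hence
\[
\int\phi\,\la^{-k_j}\chi\dd\nu\longrightarrow\int\phi\,\chi\dd\nu
\]
for smooth $\phi$, and by density for all $\phi\in L^1(|\chi\nu|)$. Taking $\phi=\one_A\,\overline{\mathrm d\nu/\mathrm d|\nu|}$, we get
\begin{equation}\label{eqweak}
\int_A\la^{-k_j}\dd|\nu|\longrightarrow|\nu|(A)\qquad\text{for every Borel set }A\subset I .
\end{equation}
Take $A=I$ and use $|\la^k-1|^2=2\operatorname{Re}(1-\la^{-k})$; this gives the stated limit. Next take $A=I\setminus Z$, where $m(Z)=0$ and $Z$ carries the singular part of $\nu$. The left-hand side of \eqref{eqweak} then tends to $0$ by the Riemann--Lebesgue lemma. So $|\nu|(I\setminus Z)=0$, and $\nu$ is singular.

(ii) As $\chi\nu$ is singular, Fatou's jump theorem and \eqref{eqsplit} give the assertion on $I$, and $I$ is arbitrary.

(iii) Cauchy growth is a property of $g$ alone, so (ii) holds for every renascent right limit. Two rrl-continuations therefore have the same non-tangential limits almost everywhere on $J$. They coincide by Privalov's theorem.
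\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $g$ has a renascent right limit $b$, then Theorem~\ref{thmlocal} with $J=\S$ gives $b=\hat\nu$ for a finite measure $\nu$, with $\la^{k_j}\to1$ in $L^2(|\nu|)$. A subsequence converges almost everywhere, so $\nu$ is Dirichlet. Conversely, if $\nu$ is Dirichlet, then $\hat\nu$ is recurrent by dominated convergence. Thus $\cC\nu_{|\E}$ is an rrl-continuation of $\cC\nu_{|\D}$, and it is the only one by Theorem~\ref{thmlocal}(iii).
\end{proof}

\subsection{Vector measures and uniform limits}

\begin{proof}[Proof of Theorem~\ref{thmvec}]
Let $b$ be a renascent right limit of $\cC\mu_{|\D}$ along $(k_j)$, and let $\ell\in B^*$. By \eqref{eqCgrowth} and Theorem~\ref{thmlocal}, $\ell\circ b=\hat\nu$ for a singular measure $\nu$, and $\la^{k_j}\to1$ in $L^2(|\nu|)$. The Fourier coefficients of $\ell\circ\mu-\nu$ vanish for $n\ge0$, so this measure is absolutely continuous. Hence $\nu=\ell\circ\mu_s$.

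Since $\ell$ is arbitrary, $b=\hat\mu_s$. This proves uniqueness, and shows that $\cC\mu_a=0$ on $\D$. Taking $\ell=\ell_0$ and passing to a subsequence, we see that $\mu_s$ is Dirichlet.

Conversely, if $\mu_s$ is Dirichlet, then $\hat\mu_s$ is recurrent in norm by Bartle's theorem. If moreover $\cC\mu_a=0$ on $\D$, then $\hat\mu_s$ is a renascent right limit of $\cC\mu_{|\D}$.
\end{proof}

The next proof uses the exchange of iterated limits familiar from weakly almost periodic functions.

\begin{proof}[Proof of Proposition~\ref{propunif}]
Let $(k_j)$ and $(k'_j)$ be return sequences for $b$ and $b'$. As $b$ and $b'$ agree for $n\ge0$, the shifts of either sequence tend to $b$ along $(k_j)$ and to $b'$ along $(k'_j)$.

After extraction, $f$ has a right limit $\beta$ along $(k_j)$, and $\|b-\beta\|_\infty\le\eps$. By Lemma~\ref{lemmeasure}, $\nu=\chi T_\beta$ is a finite measure, and
\[
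\|\hat\chi*b-\hat\nu\|_\infty\le\eta,\qquad\text{where }\eta=\eps\|\hat\chi\|_{\ell^1}.
\]
After a further extraction, $\la^{-k_j}\to u$ and $\la^{-k'_j}\to u'$ in the weak-$*$ topology of $L^\infty(|\nu|)$. Shift the last inequality first along $(k'_j)$ and then along $(k_j)$. This gives $\|\hat\chi*b-\widehat{uu'\nu}\|_\infty\le\eta$. The opposite order gives $\|\hat\chi*b'-\widehat{uu'\nu}\|_\infty\le\eta$, and the estimate follows.

If $\eps$ can be taken arbitrarily small, then $T_{b-b'}$ vanishes on $J$. Its Cauchy transform is then holomorphic on the connected set $\D\cup J\cup\E$ and zero on $\D$. Hence $b=b'$.
\end{proof}

\section{Proof of Theorem~\ref{thmmono}}\label{secproofmono}

We take a sequence $x$ with the required rrl-continuations and add to it an almost periodic sequence $p$ which makes the Cauchy transform monogenic. By Theorem~\ref{thmsum}, this only translates the set of rrl-continuations. The sequence $p$ is obtained by replacing densities supported in the gaps of $K_j\cap\S$ by their Riemann sums.

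\subsection{Three approximation lemmas}

The first lemma is a duality argument of the kind used for simultaneous approximation by Khrushchev; see \cite{Kh,Li}.

\begin{lem}\label{lemdense}
For each $j$, the sequences $\hat\ga$ with $\ga\in C_c^\infty(\S\setminus K_j)$ are dense in $c_0(\Z)$.
\end{lem}

\begin{proof}
If $u\in\ell^1(\Z)$ annihilates them, then the continuous function $\sum u_n\la^{-n}$ vanishes on $\S\setminus K_j$, which is dense in $\S$. So $u=0$, and the Hahn--Banach theorem applies.
\end{proof}

By Baire's theorem we can fix $\zeta\in\S$ such that no product of $\zeta$ with a root of unity lies in $\bigcup K_j$. For $\psi\in C^\infty(\S)$ and $N\ge1$, put
\[
R_N\psi=\frac1N\sum_{\la^N=\zeta^N}\psi(\la)\,\delta_\la .
\]
This measure has finite support, contained in $\supp\psi$ and disjoint from $\bigcup K_j$.

\begin{lem}\label{lemRiem}
We have $\|R_N\psi\|\le\|\psi\|_\infty$. As $N\to\infty$, $R_N\psi\to\psi\,m$ weak-$*$ and $\limsup\|\widehat{R_N\psi}\|_\infty\le\|\hat\psi\|_\infty$.
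\end{lem}

\begin{proof}
The first two assertions are clear. For the third, note that
\[
\widehat{R_N\psi}(n)=\sum_{l\equiv n\ (\mathrm{mod}\ N)}\hat\psi(l)\,\zeta^{l-n},
\]
and that at most one index in this sum satisfies $|l|<N/2$. So the sum has modulus at most $\|\hat\psi\|_\infty+\sum_{|l|\ge N/2}|\hat\psi(l)|$.
\end{proof}

Fix norms $\|\cdot\|_{C^k}$ on $C^\infty(\PP)$, increasing with $k$. Call a measure $\kappa$ on $\S$ \emph{$k$-small} if its support is disjoint from $K_k$ and
\begin{enumerate}[(a)]
\item $\cC\kappa$ coincides near $K_k$ with some $F\in C^\infty(\PP)$ such that $\|F\|_{C^k}\le2^{-k}$;
\item $(1-r)\int_\S|(\cC\kappa)'(r\la)|\dd m\le2^{-k}\omega(r)$ for $0\le r<1$.
\end{enumerate}

\begin{lem}\label{lemsmall}
Let $\kappa_N$ be measures supported in a fixed compact set $\Lambda\subset\S\setminus K_k$, with $\|\kappa_N\|\le V$ and $\kappa_N\to0$ weak-$*$. Then $\kappa_N$ is $k$-small for all large $N$.
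\end{lem}

\begin{proof}
The functions $\cC\kappa_N$ are locally uniformly bounded in $\PP\setminus\Lambda$ and tend to $0$ pointwise there. So they tend to $0$ locally uniformly, with all derivatives. Multiplying by a fixed smooth function, equal to $1$ near $K_k$ and to $0$ near $\Lambda$, gives (a).

Choose $r_0$ such that $\omega\ge2^kV$ on $[r_0,1)$. For $r\ge r_0$, (b) follows from \eqref{eqCgrowth}. For $r\le r_0$, it holds for large $N$ by uniform convergence, since $\omega\ge1$.
\end{proof}

\subsection{The almost periodic correction}

We shall use sequences $x^{(k+1)}=x^{(k)}+\tau^{-N_k}y^{(k)}$, with $x^{(1)}\in c_0(\Z)$ and $y^{(k)}$ finitely supported, in three cases.
\begin{enumerate}[(1)]
\item For $\cF\ne\emptyset$, they are the sequences \eqref{eqstep}.
\item For $\cF=\emptyset$, we take $x^{(1)}=\one_{\{0\}}$ and $y^{(k)}=0$.
\item For the last assertion of the theorem, we take $y^{(k)}=0$ and define $x^{(1)}$ by $g^+_{x^{(1)}}=0$ and $g^-_{x^{(1)}}=-h$.
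\end{enumerate}
In each case $x^{(k)}$ and $y^{(k)}$ are known before $N_k$ is chosen, and $N_k$ may be taken as large as we please. The $x^{(k)}$ are uniformly bounded and converge termwise to a sequence $x$.

We choose inductively the integers $N_k$ and functions $\ga_k$ such that
\begin{equation}\label{eqind}
\ga_k\in C_c^\infty(\S\setminus K_k),\qquad\|\hat\ga_k-x^{(k)}\|_\infty\le2^{-k}.
\end{equation}
Lemma~\ref{lemdense} provides $\ga_1$. Given $\ga_k$, it provides $\alpha_k,\beta_k\in C_c^\infty(\S\setminus K_{k+1})$ with
\[
\|\hat\alpha_k-x^{(k)}\|_\infty\le2^{-k-2},\qquad\|\hat\beta_k-y^{(k)}\|_\infty\le2^{-k-2}.
\]
The function $\psi_k=\ga_k-\alpha_k$ is supported off $K_k$ and satisfies $\|\hat\psi_k\|_\infty<2^{1-k}$. The measures
\[
R_N\psi_k-\psi_k\,m+\la^N\beta_k\,m
\]
are supported in $\supp\psi_k\cup\supp\beta_k$ and have bounded total variation. They tend to $0$ weak-$*$ as $N\to\infty$, by Lemma~\ref{lemRiem} and the Riemann--Lebesgue lemma. By Lemmas~\ref{lemRiem} and~\ref{lemsmall}, we can therefore choose $N_k$ so large that, with $\sigma_k=R_{N_k}\psi_k$,
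\begin{equation}\label{eqchoice}
\|\hat\sigma_k\|_\infty\le2^{1-k}
\quad\text{and}\quad
\kappa_k=\sigma_k-\psi_k\,m+\la^{N_k}\beta_k\,m\ \text{ is $k$-small}.
\end{equation}
Put $\ga_{k+1}=\alpha_k+\la^{N_k}\beta_k$. Then $\hat\ga_{k+1}=\hat\alpha_k+\tau^{-N_k}\hat\beta_k$, so \eqref{eqind} holds for $k+1$. This completes the induction.

Each $\sigma_k$ has finite support. By \eqref{eqchoice}, the sequence $p=\sum_{k\ge1}\hat\sigma_k$ is therefore almost periodic.

\subsection{The limit function and its rrl-continuations}

Consider the measures
\[
\nu_k=\ga_k\,m+\sum_{i<k}\sigma_i,\qquad\text{which satisfy}\qquad\nu_{k+1}-\nu_k=\kappa_k .
\]
By \eqref{eqind}, $\hat\nu_k\to x+p$ termwise and boundedly. Hence $\cC\nu_k$ converges locally uniformly to $g^+_{x+p}$ in $\D$ and to $g^-_{x+p}$ in $\E$.

Fix $j$. The support of $\nu_j$ is disjoint from $K_j$, by \eqref{eqind} and the choice of $\zeta$. So $\cC\nu_j$ coincides near $K_j$ with some $H_j\in C^\infty(\PP)$. For $k\ge j$, let $F_k$ be the function associated with $\kappa_k$ by property (a). The series $H_j+\sum_{k\ge j}F_k$ converges in $C^\infty(\PP)$, and each of its terms is holomorphic near $K_j$. Its sum is thus a smooth function whose $\bar\partial$-derivative vanishes on $K_j$, and it equals $\lim_k\cC\nu_k$ on $K_j$.

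It follows that $G=\lim_k\cC\nu_k$ is defined on $\bigcup K_j$ and belongs to $\gM((K_j))$, with
\[
G_{|\D}=g_x^++g_p^+,\qquad G_{|\E}=g_x^-+g_p^- .
\]
In particular $G(\infty)=0$, and the Taylor coefficients of $G$ at $0$ and $\infty$ are bounded. By \eqref{eqCgrowth} and property (b),
\[
(1-r)\int_\S|G'(r\la)|\dd m\le\|\nu_1\|+\sum_{k\ge1}2^{-k}\omega(r)=\|\nu_1\|+\omega(r),
\]
which gives \eqref{eqomega}. Finally, $p$ is IP$^*$-recurrent, so Theorem~\ref{thmsum} yields
\[
\RRL(G_{|\D})=g_p^-+\RRL(g_x^+)=G_{|\E}-g_x^-+\RRL(g_x^+).
\]
In case (1), $g_x^-=0$ and $\RRL(g_x^+)=\cF$ by Lemma~\ref{lemsparse}. In case (2), $g_x^+=1$ has no rrl-continuation. In case (3), $g_x^+=0$ and $g_x^-=-h$. In all three cases $\RRL(G_{|\D})=G_{|\E}+\cF$. \qed

\end{document}
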